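\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.84]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\emph{\underline{#1}}\,:}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Main result}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Nonlocal eigenvalue problems with general kernels:\\
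\emph{convergence of the improvement dynamics\\ and the exact range of eigenvalues}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrmann and Matthies constructed unimodal solutions to a superlinear convolution eigenvalue problem on the line and computed them by an iteration whose convergence remained open. For analytic nonlinearities we prove that this iteration converges from every unimodal initial datum. Above the natural energy threshold it converges for arbitrary nonnegative data and kernels, in any dimension. We further determine the eigenvalues above the linear spectrum for general even, nonnegative kernels and monotone nonlinearities.
\end{abstract}

\noindent Keywords: \emph{nonlinear eigenvalue problems, convolution operators, gradient inequalities}\\
MSC (2020): 45G10, 47J10, 47J25, 47J30

\tableofcontents

\section{Introduction}

We are interested in localized, nonnegative solutions to
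\begin{align}\label{EV}
\si V=b\ast f(b\ast V)\qquad\text{in }\R^d
\end{align}
and to the more general equation
\begin{align}\label{EU}
\si U=a\ast f(U)\qquad\text{in }\R^d,
\end{align}
which results from \eqref{EV} with $U=b\ast V$ and $a=b\ast b$. For $d=1$, unimodal $b$ and strictly convex $f$, Herrmann and Matthies \cite{HM20} found a solution for each $K>0$ by maximizing
\begin{align*}
\cP(V)=\int F(b\ast V)\dd x,\qquad F(r)=\int_0^r f(s)\dd s,
\end{align*}
among unimodal functions with $\frac12\|V\|_2^2=K$. To compute solutions they used the \emph{improvement dynamics}
\begin{align}\label{scheme}
\si_jV_{j+1}=b\ast f(b\ast V_j),\qquad \si_j=\|b\ast f(b\ast V_j)\|_2\big/\|V_j\|_2 .
\end{align}
Their result does not say whether \eqref{scheme} converges. Since $\si$ is a Lagrange multiplier, it also does not say which eigenvalues occur. We address both questions, and we do so without shape conditions on the kernel and in all dimensions.

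\subsection{Examples and applications}

\paragraph{Lattice waves and aggregation}
If $b$ is the indicator function of a centered unit interval, \eqref{EV} governs solitary waves of speed $\sqrt\si$ in FPUT chains. Equation \eqref{EU} also describes steady states of nonlocal aggregation models, where higher dimensions and saturating nonlinearities are natural. Both applications are explained in \cite{HM20,HM21}.

\paragraph{ODE case}
For $d=1$ and $a(x)=\frac12e^{-|x|}$, a decaying solution to \eqref{EU} satisfies
\begin{align}\label{ODE}
\si U''=\si U-f(U),\qquad \tfrac12\si (U')^2=\Psi_\si(U),\qquad \Psi_\si(r):=\tfrac12\si r^2-F(r).
\end{align}
This singles out the numbers
\begin{align*}
\al:=\limsup_{r\searrow0}\frac{f(r)}r,\qquad \si_*:=\sup_{r>0}\frac{2F(r)}{r^2}.
\end{align*}
We call $\si>\al$ \emph{balanced} if $\Psi_\si$ has a positive zero and the smallest one, $\zeta$, satisfies $f(\zeta)=\si\zeta$. For locally Lipschitz $f$, a balanced $\si$ is not an eigenvalue of \eqref{ODE}, because the orbit would have to pass through the equilibrium $\zeta$.

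Balanced values are critical values of $2F(r)/r^2$ and hence form a null set. There are none if $f(r)/r$ is strictly increasing. For convex-concave $f$ there are none in $(\al,\si_*)$, since the set $\{r:f(r)>\si r\}$ is then an interval with points on both sides of $\zeta$.

\subsection{Main results}

We work with one set of hypotheses for the iteration and another for the range of eigenvalues.

\begin{assumption}[superlinear setting]\label{A1}
The kernel $b\in L^1(\R^d)\cap L^2(\R^d)$ is nonnegative and even with $\int b=1$, and $a=b\ast b$. The function $f\in C^2([0,\infty))$ satisfies $f(0)=0$, $\al=f'(0)>0$, and $f''>0$ on $[0,\infty)$.
\end{assumption}

We speak of the \emph{classical setting} if in addition $d=1$ and $b$ is unimodal with finite second moment. These are exactly the standing hypotheses of \cite{HM20}. Throughout, \emph{unimodal} means nonnegative and nonincreasing in $|x|$.

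\begin{assumption}[monotone setting]\label{A2}
The kernel $a\in L^1(\R^d)$ is nonnegative and even with $\int a=1$. The function $f:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing with $\al<\infty$. Moreover,
\begin{align}\label{growth}
\sum_{z\in\mathbb Z^d}\|a\|_{L^\infty(z+[0,1]^d)}<\infty\qquad\text{or}\qquad \sup_{r>0}f(r)/r<\infty .
\end{align}
\end{assumption}

The first alternative in \eqref{growth} holds whenever $a$ has a bounded, integrable and unimodal majorant, so Assumption \ref{A2} covers the classical setting. We call $\si>0$ an \emph{eigenvalue} if \eqref{EU} has a nontrivial solution $U\ge0$ in the space $C_0$ of continuous functions vanishing at infinity. The following summary is made precise in Corollary \ref{C:compact}, Theorem \ref{T:conv}, Theorem \ref{T:range} and Corollary \ref{C:range}.

\begin{result}\quad
\begin{enumerate}
\item \step{Approximation in the classical setting}
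Every unimodal orbit of \eqref{scheme} is relatively compact in $L^2$. If $f$ is real analytic, the orbit converges to a solution of \eqref{EV}.
\item \step{Approximation for general kernels and data}
Under Assumption \ref{A1} with real analytic $f$, every nonnegative orbit with $\cP(V_0)\ge\frac{\al}{2}\|V_0\|_2^2$ converges in $L^2$ to a solution of \eqref{EV}. Neither subsequences nor translations are needed.
\item \step{Range of eigenvalues}
Under Assumption \ref{A2} with $d\ge2$, a number $\si>\al$ is an eigenvalue if and only if $\si<\si_*$. For $d=1$ the same holds unless $\si$ is balanced, and the ODE case shows that this exception is needed.
\end{enumerate}
\end{result}

The third part settles several issues raised in \cite[\S1.3 and \S2.3]{HM20}. It covers higher dimensions and convex-concave nonlinearities. It also provides localized eigenfunctions for nonnegative kernels with several peaks, for which simulations had suggested that there might be none.

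\paragraph{Relation to earlier results}
Iterations like \eqref{scheme} go back to \cite{FV99,EP05,Her10}. It is observed in \cite{HM20} that $\cP$ increases along orbits and that accumulation points, if there are any, solve \eqref{EV}. Deducing convergence from a gradient inequality is the method of {\L}ojasiewicz and Simon \cite{Sim83}; see \cite{AMA05} for discrete time. The obstacle here is the lack of compactness, since an orbit might spread out or split into bumps that drift apart. For semilinear heat equations with compactly supported data, splitting can be excluded by reflection arguments, see \cite{BJP02}, but these are not available for general kernels. We instead prove one-sided gradient inequalities at both kinds of noncompact states. The one for several bumps rests on the attraction between positive bumps, an effect familiar from \cite{BL97}.

The condition $\si<\si_*$ is the counterpart of the Berestycki--Lions condition for scalar field equations \cite{BL83,BGK83}. For convolution equations, solutions with prescribed parameter are known for bistable problems on the line \cite{CR99}, for saturable FPUT chains \cite{PR11}, for bilinear $f$ and unimodal kernels on the line \cite{HM21}, and at small amplitude in dimensions $d<6$ \cite{ST19}. A general kernel has no scaling law and no evident coercive Pohozaev identity. We replace the latter by the monotonicity of the action under erosion. This combines the idea of fields of supersolutions, see \cite{CEF23} for nonlocal functionals, with the use of inner parallel sets as in \cite{MR91}.

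\subsection{Discussion and open problems}

\paragraph{Approximation}
We do not claim that the limit of \eqref{scheme} is a maximizer or independent of $V_0$. For $f$ that is merely $C^2$, we prove in the classical setting only that the accumulation points form a compact connected set of solutions. Whether this set can contain more than one point remains open. We also do not treat non-unimodal orbits whose energy stays below $\frac\al2\|V_0\|_2^2$.

\paragraph{Eigenvalues}
For a given kernel on the line with finite first moment, we do not decide which balanced values are eigenvalues. Sign-changing kernels and non-monotone $f$ are not covered, as all our arguments use positivity.

\paragraph{Notation}
We write $B_r(x)$ for closed balls, $B_r=B_r(0)$, and $a^{\ast l}$ for convolution powers. The seminorm $D$ is defined by
\begin{align*}
D(W)^2:=\skp W{W-a\ast W}=\tfrac12\int a(z)\,\|W(\cdot+z)-W\|_2^2\dd z .
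\end{align*}
The function $\min(a,1)\ast\min(a,1)$ is continuous and positive at the origin. Hence
\begin{align}\label{pos}
\text{for every $R$ there are $l\in\mathbb N$ and $c>0$ with $a^{\ast l}\ge c$ on $B_R$.}
\end{align}

\section{Convergence of the improvement dynamics}

In this section Assumption \ref{A1} holds. We fix an orbit of \eqref{scheme} with $V_0\ge0$ and $K=\frac12\|V_0\|_2^2\in(0,\infty)$, and we allow constants to depend on it. We set
\begin{align*}
U_j=b\ast V_j,\qquad \rho_j=\|V_{j+1}-V_j\|_2,\qquad h(r)=f(r)-\al r .
\end{align*}
Since $b\in L^2$, the functions $U_j\in C_0$ are uniformly bounded and uniformly equicontinuous. On bounded intervals we have $cr^2\le h(r)\le Cr^2$.

\subsection{Energy estimates}

As in \cite[\S2.1]{HM20}, the convexity of $\cP$ and the inequality $rf(r)\ge2F(r)$ give
\begin{align}\label{mono}
\cP(V_{j+1})-\cP(V_j)\ge\si_j\skp{V_{j+1}}{V_{j+1}-V_j}=\tfrac12\si_j\rho_j^2,\qquad
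\si_j\ge\frac{\skp{f(U_j)}{U_j}}{2K}\ge\frac{\cP(V_j)}K .
\end{align}
Thus $c\le\si_j\le C$, the energies increase to a finite limit $P_\infty$, and $\rho_j\to0$. We write $e_j=P_\infty-\cP(V_j)$.

\begin{lemma}[length estimate]\label{L:length}
Let $1<p<2$ and suppose that $e_j\le C\rho_j^p$ for $j_0\le j<j_1$. Then $\sum_{j_0\le j<j_1}\rho_j\le C'e_{j_0}^{1-1/p}$, where $C'$ is independent of $j_0$ and $j_1$.
\end{lemma}
\begin{proof}
If $e_j=0$, then $\rho_j=0$. Otherwise concavity and \eqref{mono} yield
\[
e_j^{1-1/p}-e_{j+1}^{1-1/p}\ge(1-1/p)\,e_j^{-1/p}(e_j-e_{j+1})\ge c\rho_j,
\]
and we sum over $j$.
\end{proof}

\subsection{Exclusion of splitting}

We first approximate $V_j$ by a sum of nonnegative bumps, each of which solves the equation up to a source in a fixed ball. The index $j$ is suppressed in $v_i,u_i,n_i,\chi_i$ and in the overlap integrals
\begin{align*}
\Lambda:=\sum_{i<k}\int u_iu_k\dd x,\qquad I:=\sum_{i<k}\int u_iu_k(u_i+u_k)\dd x .
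\end{align*}

\begin{lemma}[decomposition into bumps]\label{L:bumps}
Suppose that $\si_j\to\si>\al$ along a subsequence. Along a further subsequence there exist $m\ge1$, $R>0$, points $x_j^1,\dots,x_j^m$ with $|x^i_j-x^k_j|\to\infty$ for $i\ne k$, nontrivial solutions $V^1,\dots,V^m\ge0$ to \eqref{EV}, and functions $v_1,\dots,v_m\ge0$ with the following properties, where $u_i=b\ast v_i$ and $\chi_i=\one_{B_R(x_j^i)}$.
\begin{enumerate}
\item[(i)] $v_i(\cdot+x_j^i)\to V^i$ in $L^2$. In particular, $I\le C\Lambda\to0$.
\item[(ii)] $\si_jv_i=b\ast n_i$ with $n_i:=\chi_if(U_j)+(1-\chi_i)f(u_i)$. Moreover,
\[
\chi_i\le Cu_i,\qquad 0\le n_i-\al u_i\le Cu_i^2,\qquad \|n_i-f(u_i)\|_\infty\to0 .
\]
\item[(iii)] $\|V_j-\sum_iv_i\|_2+\sum_i\|n_i-f(u_i)\|_1\le C(\rho_j+\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Limit profiles}
Choose $\delta>0$ and $\theta<1$ with $f'(\delta)\le\theta\si_j$ for large $j$. By equicontinuity and the $L^2$-bound, the set $\{U_j\ge\delta\}$ is covered by a bounded number of unit balls centered in it. We pass to a subsequence and merge balls at bounded distance. The set is then covered by $m\ge0$ balls $B_R(x_j^i)$ with mutually diverging centers and $U_j(x^i_j)\ge\delta$.

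We may assume that $V_j(\cdot+x_j^i)\rightharpoonup V^i$ in $L^2$. Then $U_j(\cdot+x_j^i)\to U^i:=b\ast V^i$ locally uniformly, and $U^i(0)\ge\delta$. Since $\rho_j\to0$, the pair $(\si,V^i)$ solves \eqref{EV}. From $U^i\ge(\al/\si)^la^{\ast l}\ast U^i$ and \eqref{pos} we get $U^i>0$ everywhere. We enlarge $R$ so that $U^i<\delta/2$ outside $B_R$.

\step{Construction of the bumps}
Let $f_0(r)=f(\min(r,\delta))$. For any indicator function $\chi$, the map
\[
\cA_\chi(W)=\si_j^{-1}\,b\ast\big(\chi f(U_j)+(1-\chi)f_0(b\ast W)\big)
\]
is a $\theta$-contraction on the nonnegative functions in $L^2$. Let $v_i$ be the fixed point of $\cA_{\chi_i}$. This map moves $V^i(\cdot-x_j^i)$ by $o(1)$ in $L^2$, which proves (i).

It follows that $u_i(\cdot+x_j^i)\to U^i$ uniformly. For large $j$ we thus have $u_i<\delta$ outside the $i$-th ball, and $w:=\sum_iu_i<\delta$ outside the union of the balls. On the $i$-th ball, both $u_i$ and $U_j$ are uniformly close to the positive function $U^i(\cdot-x^i_j)$. These facts give (ii).

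\step{Error estimate}
Put $\chi=\sum_i\chi_i$ and $W=\sum_iv_i$. Then $\cA_\chi(V_j)=V_{j+1}$ and
\[
\si_j\big(\cA_\chi(W)-W\big)=b\ast\Big[(1-\chi)\Big(f(w)-\sum_if(u_i)\Big)-\sum_{i\ne k}\chi_kf(u_i)\Big].
\]
The bracket is bounded in modulus by $C\sum_{i<k}u_iu_k$, and convolution with $b$ maps $L^1$ boundedly into $L^2$. The contraction property therefore gives $(1-\theta)\|V_j-W\|_2\le\rho_j+C\Lambda$. This also excludes $m=0$. Finally,
\[
\|n_i-f(u_i)\|_1\le C\int\chi_i|U_j-w|\dd x+C\sum_{k\ne i}\int\chi_iu_k\dd x\le C(\rho_j+\Lambda).\qedhere
\]
\end{proof}

The errors in this decomposition are of order $\Lambda$, whereas the attraction between the bumps will raise the energy by an amount of order $I$. The next lemma compares the two without any information on the tails of the kernel.

\begin{lemma}[key estimate for the overlap]\label{L:overlap}
For every $0<\nu<1$ we have $\Lambda\le C_\nu I^{1-\nu}$.
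\end{lemma}
\begin{proof}
Let $h_i=n_i-\al u_i$ and $q=\al/\si_j\le\theta$. The identity $\si_ju_i=\al\,a\ast u_i+a\ast h_i$ implies $\al u_i=\sum_{l\ge1}q^l\,a^{\ast l}\ast h_i$. For $i\neq k$, the numbers $t_l=q^l\skp{h_k}{a^{\ast l}\ast h_i}$ satisfy $0\le t_l\le C\theta^l$ and
\[
\sum_{l\ge1}t_l=\al\skp{h_k}{u_i}\le CI,\qquad \al^2\skp{u_k}{u_i}=\sum_{l\ge1}(l-1)\,t_l .
\]
By H\"older's inequality, the last sum is at most $\big(\sum t_l\big)^{1-\nu}\big(\sum l^{1/\nu}t_l\big)^{\nu}$.
\end{proof}

We use the {\L}ojasiewicz--Simon inequality in the following form, see \cite[Theorem 1]{FM20}. Let $\cL$ be real analytic near a critical point $z_0$ in a Hilbert space, and let $\cL''(z_0)$ be a Fredholm operator of index zero. Then there is $p\in(1,2)$ such that
\begin{align}\label{LS}
|\cL(z)-\cL(z_0)|\le C\|\cL'(z)\|^p\qquad\text{for $z$ near $z_0$.}
\end{align}
Analyticity of $f$ always refers to an open interval containing $[0,\infty)$.

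\begin{proposition}[one-sided gradient inequality]\label{P:grad}
Let $f$ be real analytic and $\liminf_j\si_j>\al$. Then there is $p\in(1,2)$ such that $e_j\le\rho_j^p$ for all large $j$.
\end{proposition}
\begin{proof}
If not, there are $j_k\to\infty$ with $e_{j_k}>\rho_{j_k}^{1+1/k}$. We apply Lemma \ref{L:bumps} to this subsequence. Since $\rho_j\to0$, we reach a contradiction once we have shown that $e_j\le C\rho_j^p$ holds along the resulting subsequence for some $p>1$.

\step{Decoupled bumps}
On $(L^2)^m\times\R$ consider
\[
\cL(W_1,\dots,W_m,s)=sK+\sum_i\big(\cP(W_i)-\tfrac s2\|W_i\|_2^2\big),\qquad z_0=(V^1,\dots,V^m,\si).
\]
Lemma \ref{L:bumps} gives $\sum\|V^i\|_2^2=2K$ and $\sum\cP(V^i)=P_\infty$. So $z_0$ is a critical point with value $P_\infty$. The functional is analytic near $z_0$, because convolution with $b$ maps $L^2$ into $L^2\cap L^\infty$ and $F(r)/r^2$ extends holomorphically to a neighborhood of $[0,\infty)$.

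Up to an operator of finite rank, $\cL''(z_0)$ is diagonal with entries
\[
W\mapsto(\al\,a\ast W-\si W)+b\ast\big((f'(U^i)-\al)\,b\ast W\big).
\]
The first operator is invertible since $\si>\al$. The second is compact since $f'(U^i)-\al\in C_0$. Hence \eqref{LS} applies. As $\cL$ is invariant under separate translations of the $W_i$, we may use it at $z=(v_1,\dots,v_m,\si_j)$.

The components of $\cL'(z)$ are $b\ast(f(u_i)-n_i)$ and $K-\frac12\sum\|v_i\|_2^2$. They are $O(\rho_j+\Lambda)$ by Lemma \ref{L:bumps}(iii) and because $0\le\si_j\skp{v_i}{v_k}=\skp{n_i}{u_k}\le C\Lambda$ for $i\ne k$. Therefore
\begin{align}\label{g1}
\cL(z)\ge P_\infty-C(\rho_j+\Lambda)^p .
\end{align}

\step{Attraction}
Let $\cL_1(V)=\si_jK+\cP(V)-\frac12\si_j\|V\|_2^2$, and write again $W=\sum v_i$ and $w=\sum u_i$. We have $\cL_1(V_j)=\cP(V_j)$ and $\|\cL_1'(V_j)\|_2=\si_j\rho_j$. Taylor's formula gives
\begin{align}\label{g2}
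\cP(V_j)\ge\cL_1(W)-C(\rho_j+\Lambda)^2 .
\end{align}
Moreover,
\[
\cL_1(W)-\cL(z)=\int\Big(F(w)-\sum_iF(u_i)\Big)\dd x-\tfrac12\sum_{i\ne k}\skp{n_i}{u_k}.
\]
Replacing $n_i$ by $f(u_i)$ changes the last sum by $o(I)$, because $|n_i-f(u_i)|\le o(1)\chi_i\le o(1)u_i^2$. By convexity, $r\mapsto f(s+r)-f(s)$ is superadditive for each $s\geq0$, and so
\[
F(w)-\sum_iF(u_i)=\sum_i\int_0^{u_i}\Big(f\Big(s+\sum_{k>i}u_k\Big)-f(s)\Big)\dd s\ge\sum_{i<k}\int_0^{u_i}\!\!\int_0^{u_k}f'(s+t)\dd t\dd s .
\]
On the other hand,
\[
\tfrac12\big(f(u_i)u_k+f(u_k)u_i\big)=\int_0^{u_i}\!\!\int_0^{u_k}\tfrac12\big(f'(s)+f'(t)\big)\dd t\dd s .
\]
Since $f''\ge c$ on bounded intervals, the first double integrand exceeds the second by at least $c(s+t)$. For large $j$ we conclude that
\begin{align}\label{g3}
\cL_1(W)\ge\cL(z)+cI .
\end{align}

\step{Conclusion}
Combining \eqref{g1}--\eqref{g3} we obtain $e_j\le C\rho_j^p+C\Lambda^p-cI$. Lemma \ref{L:overlap} with $p(1-\nu)>1$ shows that $C\Lambda^p\le cI$ for large $j$.
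\end{proof}

\subsection{Exclusion of spreading}

If $P_\infty>\al K$, the condition $\liminf\si_j>\al$ follows from \eqref{mono}. We now verify it for all unimodal orbits in the classical setting, which is assumed in this subsection. Recall from \cite[\S2.1]{HM20} that \eqref{scheme} preserves unimodality. The first lemma is a test function estimate of the kind used for Liouville theorems, cf.\ \cite{MP01}. It does not require the orbit to be unimodal.

\begin{lemma}[weighted estimate]\label{L:test}
Let $\varphi_\ell(x)=(1+x^2/\ell^2)^{-1}$. For all $j$ and all $\ell$ above a fixed constant we have
\begin{align}\label{test}
\int U_j^2\varphi_\ell\dd x\le C\big(\ell\,(\si_j-\al)_+^2+\ell^{-3}+\ell^{1/2}\rho_j\big).
\end{align}
\end{lemma}
\begin{proof}
We have $|\varphi_1(x+z)+\varphi_1(x-z)-2\varphi_1(x)|\le Cz^2\varphi_1(x)$ for all $x$ and $z$. As $a$ is even with finite second moment, this gives $|a\ast\varphi_\ell-\varphi_\ell|\le C\ell^{-2}\varphi_\ell$. Testing $\si_jU_{j+1}=\al\,a\ast U_j+a\ast h(U_j)$ with $\varphi_\ell$ we find
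\[
c\int U_j^2\varphi_\ell\dd x\le\big((\si_j-\al)_++C\ell^{-2}\big)\int U_j\varphi_\ell\dd x+C\ell^{1/2}\rho_j .
\]
Young's inequality and $\int\varphi_\ell=\pi\ell$ finish the proof.
\end{proof}

\begin{proposition}[gradient inequality for flat profiles]\label{P:flat}
Let $V_0$ be unimodal and $\eps_j=\|U_j\|_\infty$. There is $\eps_*>0$ such that
\[
\al K-\cP(V_j)\le C\rho_j^{10/7}\qquad\text{whenever $\eps_j\le\eps_*$ and $\rho_j\le\eps_*$.}
\]
\end{proposition}
\begin{proof}
\step{Preliminaries}
We drop the index $j$ and write $V_+=V_{j+1}$ and $D=D(V)$, so that $D^2=2K-\|U\|_2^2$. We may assume that $\cP(V)<\al K$. Then
\[
\al K-\cP(V)+c\int U^3\dd x\le\tfrac12\al D^2 .
\]
Hence $\int U^3\le CD^2$, and it suffices to prove $D^2\le C\rho^{10/7}$. In doing so we may assume that $D\ge2\rho$.

The function $V_+$ is unimodal and bounded by $C\eps$. Thus $\|V_+(\cdot+z)-V_+\|_2^2\le C\eps^2|z|$ and $D(V_+)\le C\eps$. Since $D\le D(V_+)+\rho$, we get $D\le C\eps$. Testing \eqref{scheme} with $V$ gives
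\[
\si\big(2K-\tfrac12\rho^2\big)=\al(2K-D^2)+\int h(U)U\dd x,
\]
so $|\si-\al|\le CD^2\le C\eps^2$. We also have $\|h(U)\|_2^2\le C\eps D^2$ and
\[
\al(V-a\ast V)=\si(V-V_+)-(\si-\al)V+b\ast h(U).
\]
It follows that $\|V-a\ast V\|_2\le C(\rho+\eps^{1/2}D)$.

\step{Fourier splitting}
We argue as in the proof of Nash's inequality \cite{Nas58}. The symbol satisfies $c\min(k^2,1)\le1-\widehat a(k)\le Ck^2$. Since $U$ has total variation $2\eps$ and $\widehat b(0)=1$, we have $|k\widehat V(k)|\le4\eps$ for small $|k|$. Splitting $\int(1-\widehat a)|\widehat V|^2\dd k$ at a small frequency $\kappa$ yields
\[
D^2\le C\eps^2\kappa+C\kappa^{-2}(\rho^2+\eps D^2).
\]
We take $\kappa=A\eps^{1/2}+\rho^{2/7}$ with a large constant $A$, absorb the last term, and obtain
\begin{align}\label{Dest}
D^2\le C\big(\eps^{5/2}+\rho^{10/7}\big).
\end{align}

\step{Bound for the amplitude}
It remains to show that $\eps\le C\rho^{4/7}$. Suppose $\eps\ge\rho^{4/7}$, so that $D^2\le C\eps^{5/2}$. The Cauchy--Schwarz inequality gives
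\[
U(0)-U(x)\le CD\Big(\int\frac{|1-e^{ikx}|^2\,\widehat b(k)^2}{1-\widehat a(k)}\dd k\Big)^{1/2}\le C\eps^{5/4}(1+|x|)^{1/2}.
\]
Hence $U\ge\eps/2$ for $|x|\le c\,\eps^{-1/2}$. Now \eqref{test} with $\ell=A'\eps^{-1/2}$ and $A'\ge1$ implies
\[
c\,\eps^{3/2}\le C\big(A'\eps^{7/2}+A'^{-3}\eps^{3/2}+A'^{1/2}\eps^{-1/4}\rho\big),
\]
where $c$ and $C$ do not depend on $A'$. Choosing first $A'$ large and then $\eps_*$ small, we get $\eps^{7/4}\le C\rho$. In view of \eqref{Dest} the proof is complete.
\end{proof}

\begin{corollary}[compactness of unimodal orbits]\label{C:compact}
In the classical setting, every unimodal orbit satisfies $\liminf\si_j>\al$ and is relatively compact in $L^2$. Its accumulation points form a compact connected set of solutions to \eqref{EV}.
\end{corollary}
\begin{proof}
Suppose that $\liminf\eps_j=0$. Since $\cP(V_j)\le\al K+C\eps_j$, we have $P_\infty\le\al K$. Proposition \ref{P:flat} then gives $e_j\le C\rho_j^{10/7}$ for all large $j$ with $\eps_j\le\eps_*$. Choose a large $j_0$ with $\eps_{j_0}\le\eps_*/2$. If $\eps_j\le\eps_*$ for $j_0\le j<j_1$, Lemma \ref{L:length} yields
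\[
|\eps_{j_1}-\eps_{j_0}|\le\|b\|_2\sum_{j_0\le j<j_1}\rho_j\le Ce_{j_0}^{3/10}\le\eps_*/2 .
\]
By induction this holds for all $j_1$. So $V_j$ converges in $L^2$ to some $V\ge0$ with $\|V\|_2^2=2K$ and $b\ast V=0$, which is impossible.

Thus $U_j(0)\ge c$. By equicontinuity, the left-hand side of \eqref{test} is bounded below independently of $j$ and $\ell$. Fixing a large $\ell$ we deduce that $\liminf\si_j>\al$. Lemma \ref{L:bumps} now applies to every subsequence along which $\si_j$ converges. The points $x_j^i$ are bounded because $U_j(x)\le C|x|^{-1/2}$. Hence $m=1$, and a subsequence of $V_j$ converges to a solution. Connectedness follows from compactness and $\rho_j\to0$.
\end{proof}

\subsection{Convergence of orbits}

\begin{theorem}[convergence of the improvement dynamics]\label{T:conv}
Let Assumption \ref{A1} hold with real analytic $f$, and let $0\le V_0\in L^2(\R^d)$ with $K=\frac12\|V_0\|_2^2>0$. Suppose that
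\begin{enumerate}
\item[(a)] $\cP(V_0)\ge\al K$, or
\item[(b)] we are in the classical setting and $V_0$ is unimodal.
\end{enumerate}
Then there is a solution $(\si,V)$ to \eqref{EV} with $\si>\al$, $V\geq0$ and $\frac12\|V\|_2^2=K$ such that $\si_j\to\si$ and $\|V_j-V\|_2\le Cj^{-\nu}$ for some $\nu>0$.
\end{theorem}
\begin{proof}
We have $\liminf\si_j>\al$. In case (b) this is Corollary \ref{C:compact}. In case (a) it follows from \eqref{mono}: either $\cP(V_1)>\al K$, or the orbit is constant and $\si_0>\cP(V_0)/K$ because $rf(r)>2F(r)$ for $r>0$.

By Proposition \ref{P:grad} and Lemma \ref{L:length}, the orbit has a limit $V$, and $\|V_j-V\|_2\le Ce_j^{1-1/p}$ for large $j$. We can therefore pass to the limit in \eqref{scheme}. Finally, $e_j-e_{j+1}\ge c\rho_j^2\ge c\,e_j^{2/p}$ implies $e_j\le Cj^{-p/(2-p)}$.
\end{proof}

Data as in (a) exist for all large $K$, since $\cP(V_0)/K\to2F(1)>\al$ for $V_0=\one_{B_r}$ as $r\to\infty$. If $d\le3$ and $b$ has a finite second moment, they exist for every $K>0$. Indeed, a smooth profile of width $L$ loses $O(L^{-2})$ in the quadratic part of $\cP$ and gains $cL^{-d/2}$ from the cubic part.

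\section{The range of eigenvalues}

From now on Assumption \ref{A2} replaces Assumption \ref{A1}. We call the kernel \emph{wide} if $d\ge2$ or $\int|x|a(x)\dd x=\infty$. Until \S\ref{S:end} we also suppose that $f$ is constant for large arguments, with $M=\max f>0$. The parameter $\si$ varies in a compact subinterval of $(\al,\infty)$, and constants are uniform on this interval.

\subsection{Dual variational setting}

We use the unknown $N=f(U)$ and look for fixed points of the order preserving map
\[
\cS N=f(a\ast N/\si).
\]
The Legendre transform $G(n)=\max_{r\ge0}(nr-F(r))$ is convex and Lipschitz on $[0,M]$, with $G'(n)=\min\{r:f(r)\ge n\}$ almost everywhere. The gap
\[
\gamma(n,u)=G(n)+F(u)-nu\ge0
\]
is continuous, convex in $n$, and $M$-Lipschitz in $u$. It vanishes exactly for $n=f(u)$.

Let $X=\{N\in L^1:0\le N\le M\}$, equipped with the $L^1$-topology, and let $\Phi_\si(n)=\si G(n)-\frac12n^2$. We define the action and the defect by
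\begin{align*}
\cJ_\si(N)&=\si\int G(N)\dd x-\tfrac12\skp N{a\ast N}=\int\Phi_\si(N)\dd x+\tfrac12D(N)^2,\\
\Delta(N)&=\si\int\gamma(N,a\ast N/\si)\dd x .
\end{align*}
The index $\si$ is often omitted. Since $f(r)\le Cr$, the maps $\cS:X\to X$, $\cJ$ and $\Delta$ are continuous. For $N,N+w\in X$ and $u=a\ast N/\si$ we have
\begin{align}\label{expand}
\cJ(N+w)-\cJ(N)=\si\int\big(\gamma(N+w,u)-\gamma(N,u)\big)\dd x-\tfrac12\skp w{a\ast w}.
\end{align}
The potentials $\Phi$ and $\Psi$ are related by
\begin{align}\label{PhiPsi}
\Phi(n)\ge\si\Psi(n/\si),\qquad \Phi(f(r))=\si\Psi(r)-\tfrac12\big(f(r)-\si r\big)^2 .
\end{align}
Because $\si>\al$, we can fix $\lambda>1$ and $0<\delta\le M/2$ such that
\begin{align}\label{small}
f(n/\si)\le n/\lambda\quad\text{for }n\le2\delta,\qquad \si G'(n)\ge\lambda\min(n,2\delta)\quad\text{for almost all }n\le M .
\end{align}
In particular, $G(n)\ge cn^2$ on $[0,M]$ and $\Phi(n)\ge cn^2$ on $[0,2\delta]$. Finally, the \emph{erosion} and the \emph{dilation} of a continuous function are
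\[
N^{\ominus r}(x)=\min_{B_r(x)}N,\qquad N^{\oplus r}(x)=\max_{B_r(x)}N .
\]

\begin{lemma}[small profiles and tails]\label{L:small}\quad
\begin{enumerate}
\item[(i)] If $N\in X$ and $\|a\ast N\|_\infty\le\delta$, then $\cJ(N)\ge c\|N\|_2^2$ and $\Delta(N)\ge c\|N\|_2^2$. There is $\eps_0>0$ such that this applies whenever $\|N\|_2\le\eps_0$.
\item[(ii)] The fixed points of $\cS$, integrable or not, have a common modulus of continuity. Each nonzero fixed point satisfies $\sup N>2\delta$.
\item[(iii)] If $N\in C_0$ is a fixed point, then $N^{\oplus r}\in X$ for all $r\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $Q=\int N\min(N,2\delta)\ge c\|N\|_2^2$ and $N_1=N\one_{\{N\le2\delta\}}$. Then
\[
\skp N{a\ast N}\le\|N_1\|_2^2+2\skp{N-N_1}{a\ast N}\le Q,
\]
and \eqref{small} gives $\cJ(N)\ge\frac12(\lambda-1)Q$. For $1/\lambda<t<1$ we use $\gamma(N,u)\ge\gamma(N,u)-\gamma(tN,u)$ and obtain in the same way $\Delta(N)\ge(1-t)(t\lambda-1)Q$. The last claim follows from $\|a\ast N\|_\infty\le\|\min(a,A)\|_2\|N\|_2+M\|(a-A)_+\|_1$ with $A$ large.

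(ii) We have $|a\ast N(x+z)-a\ast N(x)|\le M\|a(\cdot+z)-a\|_1$, and $f$ is uniformly continuous. If $\sup N\le2\delta$, then \eqref{small} gives $\sup N\le\lambda^{-1}\sup N$.

(iii) For some $R$ we have $N\le\lambda^{-1}a\ast N+M\one_{B_R}$. Iteration gives $N\le M\mu\ast\one_{B_R}$ with the finite measure $\mu=\sum_{l\ge0}\lambda^{-l}a^{\ast l}$. Hence $N^{\oplus r}\le M\mu\ast\one_{B_{R+r}}$.
\end{proof}

\subsection{Erosion and dilation}

A \emph{supersolution} is a function $S\in X\cap C_0$ with $S\ge\cS S$. As $\cS$ preserves order and commutes with translations, erosions of supersolutions are supersolutions. Likewise, $N^{\oplus r}\le\cS(N^{\oplus r})$ for every fixed point $N$.

\begin{lemma}[monotonicity of the action]\label{L:erode}\quad
\begin{enumerate}
\item[(i)] Let $S$ be a supersolution and let $\phi\in X$ with $\phi\le S$. Then $\cJ(\min(\phi,S^{\ominus r}))$ is nonnegative and nonincreasing in $r\geq0$. Moreover, $\Delta(S^{\ominus r})\le\cJ(S^{\ominus r})\le\cJ(S)$.
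\item[(ii)] If $N\in C_0$ is a fixed point, then $\cJ(N^{\oplus r})\le\cJ(N)$ for all $r\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi_r=\min(\phi,S^{\ominus r})$, let $r<r'$, and put $w=\phi_r-\phi_{r'}\ge0$. Wherever $w>0$ we have $\phi_{r'}=S^{\ominus r'}\ge\cS\phi_{r'}$. Since $\gamma(\cdot,u)$ is nondecreasing to the right of $f(u)$, formula \eqref{expand} at $\phi_{r'}$ gives
\[
\cJ(\phi_r)\ge\cJ(\phi_{r'})-\tfrac12\|w\|_\infty\|w\|_1 .
\]
We sum this over a partition of a given interval of radii. The norms $\|w\|_1$ add up to at most $\|\phi\|_1$, while $\|w\|_\infty$ tends to zero with the mesh. So $\cJ(\phi_r)$ is nonincreasing. It is nonnegative because $\phi_r\to0$ in $L^1$ as $r\to\infty$.

Next, \eqref{expand} with $w=\cS S-S\le0$ gives $0\le\cJ(\cS S)\le\cJ(S)-\Delta(S)$. Applying this to $S^{\ominus r}$ completes (i).

For (ii) we use \eqref{expand} at $N^{\oplus r'}$ with $w=N^{\oplus r}-N^{\oplus r'}\le0$. Since $\gamma(\cdot,u)$ is nonincreasing to the left of $f(u)$, we get $\cJ(N^{\oplus r})\ge\cJ(N^{\oplus r'})-\frac12\|w\|_\infty\|w\|_1$ and conclude as before.
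\end{proof}

The nonlocal perimeter of a ball is
\[
\Pi(r)=D(\one_{B_r})^2=\int a(z)\,|B_r\setminus(B_r-z)|\dd z .
\]
By dominated convergence, $\eta(r):=\Pi(r)/|B_r|\to0$ as $r\to\infty$. By Fatou's lemma, $\Pi(r)\to\infty$ if the kernel is wide. We have
\begin{align}\label{ball}
\cJ(n\one_{B_r(x)})=|B_r|\big(\Phi(n)+\tfrac12\eta(r)n^2\big).
\end{align}
Lemma \ref{L:erode}(i) with $\phi=n\one_{B_r(x)}$ thus shows that every supersolution satisfies
\begin{align}\label{plateau}
\Phi(n)\ge-\tfrac12\eta(r)n^2\qquad\text{for }0\le n\le\max S^{\ominus r}.
\end{align}

\begin{lemma}[cost of an interface]\label{L:iso}
Let $S\in X\cap C_0$ satisfy $S\ge\delta$ on a ball of radius $s$, and let $Z=\{\delta/2\le S\le2\delta\}$. Then $\Pi(s)\le|Z|+2\delta^{-2}D(S)^2$.
\end{lemma}
\begin{proof}
We may suppose that the ball is $B_s$. Fix $z\ne0$ and let $A=B_s\setminus(B_s-z)$. By convexity, the sets $A+lz$ with $l=0,1,\dots$ are disjoint. For $x\in A$ let $y$ be the last point of the sequence $x+lz$ with $S(y)\ge\delta$. Then $y\in Z$ or $S(y)-S(y+z)>\delta$. Therefore $|A|\le|Z|+\delta^{-2}\|S(\cdot+z)-S\|_2^2$, and we integrate against $a(z)$.
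\end{proof}

\begin{proposition}[compactness at bounded action]\label{P:comp}
Let $\al<\si<\si_*$, and suppose that the kernel is wide or $\si$ is not balanced. Let $\si_k\to\si$, and let $N_k\in C_0$ be nonzero fixed points for $\si_k$ with $N_k(0)=\max N_k$ and $\cJ_{\si_k}(N_k)\le C_*$. Then a subsequence converges locally uniformly to a nonzero fixed point $N\in C_0$ for $\si$.
\end{proposition}
\begin{proof}
Let $R_k$ be the smallest radius with $\max N_k^{\ominus R_k}=\delta$. We first show that $R_k$ is bounded, and suppose to the contrary that $R_k\to\infty$ along a subsequence.

\step{Wide kernels}
Fix $s>0$ and put $S=N_k^{\ominus(R_k-s)}$, so that $\max S^{\ominus s}=\delta$. Then $S\ge\delta$ on some ball of radius $s$, while every such ball contains a point with $S\le\delta$. Consequently, each $x\in Y:=\{S>2\delta\}$ lies within distance $s$ of a point $y$ with $S(y)=\delta$. Erosion preserves the modulus of continuity, so the set $Z$ from Lemma \ref{L:iso} contains $B_\ell(y)$ for a fixed $\ell>0$. Integrating $|Z\cap B_{s+\ell}(x)|\ge|B_\ell|$ over $x\in Y$ gives $|Y|\le C_s|Z|$. By Lemma \ref{L:erode} and \eqref{plateau},
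\[
C_*\ge\cJ_{\si_k}(S)\ge c|Z|+\tfrac12D(S)^2-\tfrac12M^2\eta(R_k-s)\,C_s|Z| .
\]
For large $k$, Lemma \ref{L:iso} yields $C_*\ge c'\Pi(s)$ with $c'$ independent of $s$. This is false for large $s$.

\step{Unbalanced eigenvalues}
Put $\mu_k(r)=\max N_k^{\ominus r}$ and $\bar n=\lim_{r\to\infty}\limsup_k\mu_k(r)$. By \eqref{plateau} we have $\Phi_\si\ge0$ on $[0,\bar n]$. The fixed point equation gives
\[
\mu_k(r)\ge f\Big(\si_k^{-1}\mu_k(2r)\int_{B_r}a\dd x\Big),\qquad\text{hence}\qquad \bar n\ge f(\bar n/\si).
\]
The first positive zero $\zeta$ of $\Psi_\si$ satisfies $f(\zeta)>\si\zeta$. If $\bar n\ge\si\zeta$, there would be a first $r_1\in(\zeta,\bar n/\si]$ with $f(r_1)=\si r_1$, and \eqref{PhiPsi} would give $\Phi_\si(\si r_1)=\si\Psi_\si(r_1)<0$. So $\bar n<\si\zeta$.

We can thus fix $r$ and $n_1<\si\zeta$ with $\mu_k(r)\le n_1$ for large $k$. By \eqref{PhiPsi} and \eqref{small}, for large $k$ the function $\Phi_{\si_k}(N_k^{\ominus r})$ is nonnegative, and it is at least $c>0$ wherever $N_k^{\ominus r}\ge\delta$. Hence $C_*\ge c|B_{R_k-r}|$, again a contradiction.

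\step{Decay of the limit}
We now know that $R_k\le R$ for some $R$. By Lemma \ref{L:small}(ii), a subsequence converges locally uniformly to a fixed point $N$ with $N(0)\ge2\delta$ and $N^{\ominus R}\le\delta$. Lemma \ref{L:erode} and Fatou's lemma give $\Delta(N^{\ominus r})\le C_*$ for every $r$.

If $N\notin C_0$, there are $|y_l|\to\infty$ such that $N(\cdot+y_l)$ converges locally uniformly to some $\tilde N\ne0$. The integrand of $\Delta(N^{\ominus r})$ is integrable, so its integral over $B_L(y_l)$ tends to zero for each $L$. Hence $\Delta(\tilde N^{\ominus r})=0$, that is, every erosion of $\tilde N$ is a fixed point. The continuous function $r\mapsto\sup\tilde N^{\ominus r}$ exceeds $2\delta$ at $r=0$ and is at most $\delta$ at $r=R$. It therefore takes the value $2\delta$, which contradicts Lemma \ref{L:small}(ii).
\end{proof}

\subsection{Solutions for almost every eigenvalue}

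We use the monotonicity trick of Struwe and Jeanjean \cite{Str88,Jea99} together with concentration compactness \cite{Lio84}. As $\cJ$ need not be differentiable, the deformation is a conditional gradient step \cite{FW56}. For $\al<\si<\si_*$ let
\[
\beta(\si)=\inf\Big\{\max_t\cJ_\si(\pi(t)):\ \pi\in C([0,1],X),\ \pi(0)=0,\ \cJ_\si(\pi(1))<0\Big\}.
\]
If $a$ is unimodal, we admit only paths of unimodal functions. These functions form a convex set that is invariant under $\cS$, since convolutions of unimodal functions are unimodal. Admissible paths exist by \eqref{PhiPsi} and \eqref{ball}. The function $\beta$ is nondecreasing, and it is positive by Lemma \ref{L:small}(i).

\begin{proposition}[mountain pass solutions]\label{P:ae}
If $\beta$ is differentiable at $\si$, there is a nonzero fixed point $N\in C_0$ with $\cJ_\si(N)\le\beta(\si)$. It can be chosen unimodal if $a$ is unimodal.
\end{proposition}
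\begin{proof}
\step{Approximate solutions}
For $N\in X$ put $w=\cS N-N$ and
\[
\cR N=N+\vartheta(N)w,\qquad \vartheta(N)=\frac{\Delta(N)}{1+\Delta(N)+\|w\|_2^2}.
\]
By \eqref{expand} and the convexity of $\gamma$ we have
\[
\cJ_\si(\cR N)\le\cJ_\si(N)-\vartheta\Delta+\tfrac12\vartheta^2\|w\|_2^2\le\cJ_\si(N)-\tfrac12\vartheta\Delta .
\]
Choose a path that is admissible for $\si+1/l$ and on which $\cJ_{\si+1/l}\le\beta(\si)+C/l$. Its image under $\cR$ is admissible for $\si$. So the path contains a point $N_l$ with $\cJ_\si(\cR N_l)\ge\beta(\si)$, and then
\[
\beta(\si)+\tfrac12\vartheta(N_l)\Delta(N_l)+\frac1l\int G(N_l)\dd x\le\cJ_{\si+1/l}(N_l)\le\beta(\si)+\frac Cl .
\]
Thus $N_l$ is bounded in $L^2$, $\Delta(N_l)\to0$, and $\cJ(N_l)\to\beta(\si)$.

\step{Splitting}
Consider any sequence $N_l\in X$ that is bounded in $L^2$ and satisfies $\Delta(N_l)\to0$. Suppose first that $\|a\ast N_l\|_\infty\le\delta$ along a subsequence. Then Lemma \ref{L:small}(i) and the bound $\cJ(N)\le\Delta(N)+\frac12\|N\|_2^2$ give $\cJ(N_l)\to0$ along it.

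Otherwise we translate so that $a\ast N_l(0)>\delta$. Along a subsequence, $u_l=a\ast N_l/\si$ converges locally uniformly to some $u$. Since $\Delta(N_l)\to0$, we have $N_l-f(u_l)\to0$ in measure. So $N_l\to N:=f(u)$ in $L^1_{\rm loc}$, and $N$ is a nonzero fixed point. It is uniformly continuous and square integrable, hence belongs to $C_0$. Lemma \ref{L:small} gives $N\in X$ and $\|N\|_2>\eps_0$.

Choose balls $B^l$ that exhaust $\R^d$ so slowly that $\int_{B^l}(|N_l-N|+|u_l-u|)\to0$. Put $N_l'=N_l\one_{B^l}$ and $N_l''=N_l-N_l'$. Then $N_l'\to N$ in $L^1$, and consequently
\[
\int_{\R^d\setminus B^l}a\ast N_l'\dd x+\int_{B^l}a\ast N_l''\dd x\to0 .
\]
As $\gamma$ is Lipschitz in its second argument, it follows that $\Delta(N_l'')\to0$. Moreover,
\[
\cJ(N_l)=\cJ(N)+\cJ(N_l'')+o(1),\qquad \|N_l\|_2^2=\|N\|_2^2+\|N_l''\|_2^2+o(1).
\]

We apply this procedure to the sequence from the first step, then to $N_l''$, and so on. Each round removes at least $\eps_0^2$ from the squared norm, so the first alternative occurs after finitely many rounds. Hence $\beta(\si)>0$ is a nonempty finite sum of actions of nonzero fixed points in $C_0$. These actions are nonnegative by Lemma \ref{L:erode}, so the first fixed point has the required bound. In the unimodal case it is obtained without translation and is therefore unimodal.
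\end{proof}

\subsection{Characterization of eigenvalues}\label{S:end}

We now return to general $f$ and use the truncations $f_\tau(r)=f(\min(r,\tau))$.

\begin{theorem}[range of eigenvalues]\label{T:range}
Let Assumption \ref{A2} hold and let $\si>\al$. Suppose that $d\ge2$, or $\int|x|a(x)\dd x=\infty$, or $\si$ is not balanced. Then $\si$ is an eigenvalue if and only if $\si<\si_*$. The eigenfunctions are integrable, and a unimodal one exists if $a$ is unimodal and $\si<\si_*$.
\end{theorem}
\begin{proof}
\step{Necessity}
Let $U$ be an eigenfunction. We apply the preceding results to $f_\tau$ with $\tau=\|U\|_\infty$. Then $N=f(U)$ is a nonzero fixed point, and $N$ and $U$ are integrable by Lemma \ref{L:small}(iii).

Suppose that $\si\ge\si_*$. Truncation can only increase $\Psi$, so \eqref{PhiPsi} gives $\Phi(n)\ge\si\Psi_\si(n/\si)\ge0$ with the original $\Psi_\si$. The dilation $N^{\oplus s}$ equals $n_0=\max N>2\delta$ on a ball of radius $s$. Lemmas \ref{L:erode} and \ref{L:iso} yield
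\[
\cJ(N)\ge\cJ(N^{\oplus s})\ge\max\big\{c\,\Pi(s),\ |B_s|\Phi(n_0)\big\}\qquad\text{for all }s>0 .
\]
Hence the kernel is not wide, and $\Psi_\si(n_0/\si)=0$. Since $\Psi_\si\ge0$, all its positive zeros are critical points. So $\si$ is balanced, contrary to the hypothesis.

\step{Existence for truncated nonlinearities}
Let $\si<\si_*$ and fix $r_*$ with $\Psi_\si(r_*)<0$. For $\tau>r_*$ the function $f_\tau$ has the same $\al$ and the same $\Psi_\si$ on $[0,r_*]$, so the hypotheses on $\si$ persist. The monotone function $\beta$ is differentiable at suitable points $\si_k\nearrow\si$. Proposition \ref{P:ae} provides fixed points for $\si_k$ with action at most $\beta(\si)$. After centering them at a maximum, Proposition \ref{P:comp} gives a nonzero fixed point $N\in C_0$ for $\si$, which is unimodal if $a$ is. Then $U=a\ast N/\si$ is an eigenfunction for $f_\tau$, and $\si U\le f(\tau)$.

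\step{Removal of the truncation}
It remains to find $\tau$ with $U\le\tau$. This is immediate if $f(\tau)\le\si\tau$ for some $\tau>r_*$. We therefore assume that $f(r)>\si r$ for all $r>r_*$. Distinguishing the cases $U\le r_*$, $r_*<U\le\tau$ and $U>\tau$, we find $N\ge\si U-\si r_*=a\ast N-\si r_*$. By iteration,
\begin{align}\label{iter}
N\ge a^{\ast l}\ast N-l\si r_*\qquad\text{for all }l\in\mathbb N .
\end{align}
Let $n_*=f(r_*)$. By \eqref{PhiPsi}, the number $\Phi(n_*)$ is negative and independent of $\tau$. So \eqref{plateau} provides a radius $R$, independent of $\tau$, such that every ball of radius $R$ contains a point with $N<n_*$. By \eqref{pos} we can choose $l$ with $a^{\ast l}\ge c$ on $B_{R+\sqrt d}$. Evaluating \eqref{iter} at those points shows that the integral of $N$ over any unit cube is bounded independently of $\tau$.

Under the first alternative in \eqref{growth} this gives $\|U\|_\infty\le C$. Under the second we have $N\le LU$ with $L=\sup f(r)/r$. We write $a=a_1+a_2$, where $a_1$ is bounded with compact support and $L\|a_2\|_1\le\si/2$, and obtain $\si\|U\|_\infty\le C+\frac12\si\|U\|_\infty$. In both cases $U\le\tau$ once $\tau$ is large.
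\end{proof}

\begin{corollary}[eigenvalues in the classical setting]\label{C:range}
Under the standing hypotheses of \cite{HM20}, equation \eqref{EV} has a nontrivial solution $0\le V\in L^2(\R)$ if and only if
\[
f'(0)<\si<\lim_{r\to\infty}f'(r).
\]
For each such $\si$ there is an even and unimodal solution.
\end{corollary}
\begin{proof}
There are no balanced values, and $\si_*=\lim_{r\to\infty}f'(r)$. A solution $V$ is a constant orbit of \eqref{scheme}, so \eqref{test} with $\ell\to\infty$ excludes $\si\le\al$. Since $U=b\ast V\in C_0$ solves \eqref{EU}, Theorem \ref{T:range} gives $\si<\si_*$. Conversely, if $U$ is the unimodal eigenfunction from Theorem \ref{T:range}, then $V=\si^{-1}b\ast f(U)$ is unimodal, belongs to $L^2$, and solves \eqref{EV}.
\end{proof}

\begin{thebibliography}{AMA05}\small
\bibitem[AMA05]{AMA05} P.-A. Absil, R. Mahony, B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.} 16 (2005).
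\bibitem[BGK83]{BGK83} H. Berestycki, T. Gallou\"et, O. Kavian. \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan. \emph{C. R. Acad. Sci. Paris} 297 (1983).
\bibitem[BJP02]{BJP02} J. Busca, M. A. Jendoubi, P. Pol\'a\v{c}ik. Convergence to equilibrium for semilinear parabolic problems in $\R^N$. \emph{Comm. Partial Differential Equations} 27 (2002).
\bibitem[BL83]{BL83} H. Berestycki, P.-L. Lions. Nonlinear scalar field equations I. \emph{Arch. Rational Mech. Anal.} 82 (1983).
\bibitem[BL97]{BL97} A. Bahri, P.-L. Lions. On the existence of a positive solution of semilinear elliptic equations in unbounded domains. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997).
\bibitem[CEF23]{CEF23} X. Cabr\'e, I. U. Erneta, J.-C. Felipe-Navarro. Null-Lagrangians and calibrations for general nonlocal functionals and an application to the viscosity theory. arXiv:2312.11636.
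\bibitem[CR99]{CR99} A. Chmaj, X. Ren. Homoclinic solutions of an integral equation: existence and stability. \emph{J. Differential Equations} 155 (1999).
\bibitem[EP05]{EP05} J. M. English, R. L. Pego. On the solitary wave pulse in a chain of beads. \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem[FM20]{FM20} P. M. N. Feehan, M. Maridakis. {\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces. \emph{J. Reine Angew. Math.} 765 (2020).
\bibitem[FV99]{FV99} A.-M. Filip, S. Venakides. Existence and modulation of traveling waves in particle chains. \emph{Comm. Pure Appl. Math.} 52 (1999).
\bibitem[FW56]{FW56} M. Frank, P. Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.} 3 (1956).
\bibitem[Her10]{Her10} M. Herrmann. Unimodal wavetrains and solitons in convex Fermi--Pasta--Ulam chains. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 140 (2010).
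\bibitem[HM20]{HM20} M. Herrmann, K. Matthies. Nonlinear and nonlocal eigenvalue problems: variational existence, decay properties, approximation, and universal scaling limits. \emph{Nonlinearity} 33 (2020). arXiv:1911.06018.
\bibitem[HM21]{HM21} M. Herrmann, K. Matthies. A uniqueness result for a simple superlinear eigenvalue problem. \emph{J. Nonlinear Sci.} 31 (2021). arXiv:2004.00829.
\bibitem[Jea99]{Jea99} L. Jeanjean. On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999).
\bibitem[Lio84]{Lio84} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).
\bibitem[MP01]{MP01} E. Mitidieri, S. I. Pohozaev. A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. \emph{Proc. Steklov Inst. Math.} 234 (2001).
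\bibitem[MR91]{MR91} S. Montiel, A. Ros. Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures. In \emph{Differential Geometry}, Longman, 1991.
\bibitem[Nas58]{Nas58} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).
\bibitem[PR11]{PR11} A. Pankov, V. M. Rothos. Traveling waves in Fermi--Pasta--Ulam lattices with saturable nonlinearities. \emph{Discrete Contin. Dyn. Syst.} 30 (2011).
\bibitem[Sim83]{Sim83} L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118 (1983).
\bibitem[ST19]{ST19} A. Scheel, T. Tao. Bifurcation to coherent structures in nonlocally coupled systems. \emph{J. Dynam. Differential Equations} 31 (2019). arXiv:1705.00088.
\bibitem[Str88]{Str88} M. Struwe. The existence of surfaces of constant mean curvature with free boundaries. \emph{Acta Math.} 160 (1988).
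\end{thebibliography}
\end{document}
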